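\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm,natbib,enumerate}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}
\newcommand{\eProof}{\hfill$\blacksquare$\medskip}
\newcommand{\bProof}[1]{\medskip\noindent{\bf Proof of #1:}\ }
\newcommand{\opt}{\mathrm{opt}}
\newcommand{\core}{\mathrm{core}}
\newcommand{\e}{\mathbf e}

\begin{document}

\begin{center}
{\LARGE Universal Staffing of Skill-Based Call Centers\\[4pt] with Uncertain Arrival Rates and Co-sourcing}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent\hrulefill

\noindent
A call center with several call types and several agent pools must be staffed before its arrival rates are known. Depending on the rates that materialize, some parts of the center are overloaded, some are critically loaded and some are underloaded, so no single heavy-traffic regime describes it. We study the joint problem of staffing such a center, assigning calls to agents preemptively, and transferring calls to an outside vendor, under linear staffing, abandonment and outsourcing costs.

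We prove that one Brownian control problem approximates the optimal long-run average cost in all regimes at once. The result holds for every skill graph, for all service rates and costs outside an explicit null set, and uniformly over all staffing vectors. If the total arrival rate is $n$ and the call types have comparable volumes, the error is $O(\sqrt{\log n})$, which is optimal up to the logarithm. Consequently, staffing by the Brownian problem is within $O(\sqrt{\log\lambda})$ of optimal, where $\lambda$ is the mean total arrival rate, for every arrival-rate distribution that satisfies a moment condition on the call mix. With no condition beyond a finite mean, the gap is $O((\lambda\log\lambda)^{1/4})$. The proof needs no regularity theory for the Hamilton--Jacobi--Bellman equation. It rests on a non-anticipating coupling of Poisson and Brownian noise whose error in conditional mean is $O(\sqrt{\log n})$.

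\noindent\hrulefill

\section{Introduction}

Call centers are staffed from forecasts, and forecast errors are often large. When the day comes, the manager can respond in two ways. Cross-trained agents can be moved among call types, and calls can be passed to an outside vendor, a practice known as co-sourcing. The worth of an agent hired in advance depends on how these options will be used, so staffing and real-time control form one problem.

\citet{KAW} studied this problem for one call type and one pool. They derived a policy from a Brownian control problem and proved that its optimality gap is $o(\sqrt\lambda)$ when the uncertainty in the arrival rate is of order $\sqrt\lambda$. In their experiments the policy also worked far outside that regime. They asked whether a universal approximation principle, in the sense of \citet{GHM}, holds in the presence of random arrival rates and dynamic control. They also asked whether such robustness extends to other topologies, and to skill-based routing in particular.

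We establish such a principle for skill-based routing networks. Three obstacles arise that have no counterpart in the Erlang-A queue. First, there is no formula for the cost of a policy, and the optimal policy has no known structure. Second, the Brownian problem is a multidimensional singular control problem, for which the third-derivative estimates used by Stein's method are not available to us. Third, a random arrival rate can place each part of the network at any distance from critical load, so all estimates must be uniform over a continuum of regimes.

Our contributions are the following.
\begin{itemize}
\item On the {\em modeling} side, we identify a Brownian control problem with constant diffusion coefficients that is valid at all loads. It involves no centering, no scaling parameter and no heavy-traffic condition. Theorem~\ref{thm:value} bounds its error uniformly over staffing vectors.
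\item On the {\em application} side, Theorem~\ref{thm:staff} shows that the resulting staffing rule is nearly optimal whatever the distribution of the arrival rates. The distribution may have atoms, heavy tails, arbitrary dependence across classes and any degree of dispersion.
\item On the {\em technical} side, we show that replacing Poisson noise by Brownian noise in a convex control problem changes the value by $O(\sqrt{\log n})$. The tool is a coupling that routes the increments of one noise to the other through a queue with random priorities.
\end{itemize}

After reviewing the literature, we describe the model in Section~\ref{sec:model}. Section~\ref{sec:policy} presents the Brownian problem, the staffing rule and the two theorems. Section~\ref{sec:analysis} develops the three steps of the analysis and constructs the routing policy. Section~\ref{sec:conclusions} discusses what remains open. The proofs are in the electronic companion (EC).

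\medskip
\noindent{\bf Literature Review}

For networks with uncertain arrival rates, \citet{HZ} and \citet{BHZ05,BHZ06} develop staffing and control methods based on a fluid linear program, with an optimality gap of $o(\lambda)$. For one pool, \citet{BRZ} show that the fluid prescription is much more accurate when the uncertainty dominates the queueing noise. \citet{KAW} treat the case in which the two are comparable. Our bound covers both situations, and all those in between.

For known arrival rates in the Halfin--Whitt regime, asymptotic optimality with a gap of $o(\sqrt n)$ is proved by \citet{AMR} for one pool and by \citet{Atar} for tree networks. \citet{ABP} and \citet{AP} treat the long-run average criterion. \citet{AK} solve the Brownian problem for general skill graphs numerically in high dimension. The closest quantitative result is that of \citet{AG}. They obtain a polylogarithmic gap for a multiclass single-pool queue in the Halfin--Whitt regime, with discounted holding costs and without abandonment or admission control. Their diffusion coefficient depends on the state and the control, and their proof uses gradient estimates for the Hamilton--Jacobi--Bellman (HJB) equation. Their policy is nonpreemptive, which ours is not.

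Regime-free approximations were obtained for the Erlang-A queue by \citet{GHM} and \citet{BDF}, and for the single-server queue and its control by \citet{HG}. These models are one-dimensional. \citet{BGH} bound optimality gaps for general Markov decision problems in terms of the smoothness of an HJB solution. We are not aware of a published regime-free bound below the diffusion scale for a controlled multiclass many-server network.

Several of our ingredients are borrowed. We compare generators as in \citet{AG} and \citet{BGH}, and we eliminate the leaves of a tree as in \citet{Atar}. Transferring a control by conditional expectation along a causal coupling is familiar from adapted optimal transport \citep{BBBE}. Measuring a coupling by its conditional mean is the idea of weak transport \citep{GRST}. We also use the Skorokhod embedding and reservoir sampling \citep{Vitter}. The coupling of \citet{KMT} has logarithmic error, but it anticipates the future and so cannot transfer controls. To our knowledge the coupling in Lemma~\ref{lem:coupling} is new.

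\section{Model Description}\label{sec:model}

There are $I$ classes of calls and $J$ pools of agents. The {\em skill graph} is a bipartite graph with an edge $(i,j)$ when pool $j$ can serve class $i$. Such services are exponential with rate $\mu_{ij}>0$. A waiting class $i$ call abandons at rate $\gamma_i>0$, at a cost $a_i>0$. At any time the manager may transfer a class $i$ call to the vendor for a fee $p_i>0$. We call the graph and $(\mu,\gamma,a,p)$ the {\em primitives}. Throughout, $C$ denotes a finite constant that depends only on the primitives and may change from line to line.

In the first stage the manager chooses a staffing vector $N\in\mathbb Z_+^J$, and pays $c_j>0$ per unit time for each agent in pool $j$. The vector $\Lambda$ of arrival rates then realizes as $l\in\mathbb R_+^I$ and is observed. In the second stage, class $i$ calls arrive as a Poisson process with rate $l_i$, and the manager assigns agents preemptively. Let $\psi_{ij}$ be the number of pool $j$ agents serving class $i$, and let
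\[
\Psi(N)=\Big\{\psi\ge0:\ \sum_i\psi_{ij}\le N_j\text{ for all }j\Big\}.
\]
With $x_i$ class $i$ calls present, the queue length and the departure rate of that class are
\begin{equation}\label{eq:qd}
q_i(x,\psi)=x_i-\sum_j\psi_{ij},\qquad d_i(x,\psi)=\sum_j\mu_{ij}\psi_{ij}+\gamma_iq_i(x,\psi).
\end{equation}
The state is $X=A-D-O$, where $A$, $D$ and $O$ count arrivals, departures and transfers, and the system starts empty. A policy $\pi$ is a pair of integer-valued processes $(\psi,O)$ with $O$ nondecreasing, $\psi(t)\in\Psi(N)$ and $q(X(t),\psi(t))\ge0$. It is adapted to a filtration in which the $A_i$ and $D_i$ have intensities $l_i$ and $d_i(X,\psi)$ and no common jumps. Randomization is allowed. The operating cost of $\pi$ is
\begin{equation}\label{eq:cost}
z_\pi(N,l)=\limsup_{T\to\infty}\frac1TE\Big[\int_0^Th(X(t),\psi(t))\,dt+p\cdot O(T)\Big],
\end{equation}
where
\[
h(x,\psi)=\sum_i\big(a_i\gamma_i\,q_i(x,\psi)^++b_i\,q_i(x,\psi)^-\big),\qquad b_i=a_i\max\{\gamma_i,\max_j\mu_{ij}\}.
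\]
The terms with $b_i$ vanish in the call center and matter only in the approximation. Let $z^\opt(N,l)=\inf_\pi z_\pi(N,l)$. The two-stage problem is
\[
\mathcal C^\opt=\min_{N\in\mathbb Z_+^J}\big\{c\cdot N+E[z^\opt(N,\Lambda)]\big\}.
\]

\begin{remark}(Waiting costs and classes with no vendor.)
As in \citet{KAW}, a waiting cost $w_i$ per unit time is included by replacing $a_i$ with $a_i+w_i/\gamma_i$. A class that cannot be outsourced is modeled by taking $p_i>a_i$, since letting a call abandon is then cheaper than transferring it.
\end{remark}

The {\em gain} of a path or cycle $i_0,j_1,i_1,\dots,j_k,i_k$ in the skill graph is $\prod_{s=1}^k\mu_{i_{s-1}j_s}/\mu_{i_sj_s}$. Our only assumption excludes ties.

\begin{assumption}\label{ass}
\begin{enumerate}[(a)]
\item For every class, $a_i\ne p_i$. For every simple path from a class $i$ to a different class $i'$, the gain differs from $(a_{i'}\wedge p_{i'})/(a_i\wedge p_i)$.
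\item Either no simple cycle has gain one, or the service rates depend only on the class.
\end{enumerate}
\end{assumption}

On every skill graph, Assumption~\ref{ass} holds for Lebesgue-almost all $(\mu,a,p)$. On a tree, part (b) is automatic. When $\mu_{ij}=\mu_i$, it suffices that $a_i\neq p_i$ and that the indices $(a_i\wedge p_i)\mu_i$ be distinct. The assumption says nothing about the load.

\section{The Proposed Universal Policy}\label{sec:policy}

\subsection{The Brownian Control Problem}

Fix $N$ and $l$. The fluid problem is the linear program
\begin{equation}\label{eq:LP}
\bar z(N,l)=\min\Big\{\sum_i(a_i\gamma_iq_i+p_io_i):\ \sum_j\mu_{ij}\psi_{ij}+\gamma_iq_i+o_i=l_i\ \ \forall i,\quad\psi\in\Psi(N),\ q,o\ge0\Big\}.
\end{equation}
Choose any optimal solution $(\bar\psi,\bar q,\bar o)$. Let $\bar d=l-\bar o$ be its vector of departure rates, and let $\sigma$ be the diagonal matrix with entries $\sigma_i=(l_i+\bar d_i)^{1/2}$. The Brownian model is
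\begin{equation}\label{eq:BCP}
X(t)=lt-\int_0^td(X(s),\psi(s))\,ds-O(t)+\sigma W(t),
\end{equation}
where $W$ is an $I$-dimensional standard Brownian motion for some filtration. The controls are real-valued and adapted to that filtration, with $\psi(t)\in\Psi(N)$ and $O\ge0$ nondecreasing and right-continuous. The constraint $q\ge0$ cannot be enforced against Brownian noise, so it is replaced by the penalty in $h$. Let $\hat z(N,l)$ be the infimum of the cost (\ref{eq:cost}) in this model.

The dynamics (\ref{eq:BCP}) are linear, and $h$ is convex and positively homogeneous. Hence the Brownian value, viewed as a function of $(N,l,\sigma)$, is convex and positively homogeneous. Its values on one unit sphere therefore serve for all system sizes and all arrival-rate distributions.

\subsection{Universal Accuracy and Optimality}

Define
\[
n=n(l)=2+\sum_il_i,\qquad
\varepsilon(l)=\sqrt{\log n}+\sum_i\min\Big\{\sqrt{l_i},\ \sqrt{\frac{n\log n}{l_i}}\Big\}.
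\]
When every class carries at least a fixed fraction of the traffic, $\varepsilon(l)=O(\sqrt{\log n})$. In all cases $\varepsilon(l)\le C(n\log n)^{1/4}$. The fluid value $\bar z$, by comparison, can be in error by order $\sqrt n$.

\begin{theorem}\label{thm:value}(Universal accuracy.)
Under Assumption~\ref{ass}, for all $N\in\mathbb Z_+^J$ and all $l\in\mathbb R_+^I$,
\[
\hat z(N,l)-C\varepsilon(l)\ \le\ z^\opt(N,l)\ \le\ z_{\pi_U}(N,l)\ \le\ \hat z(N,l)+C\varepsilon(l),
\]
where $\pi_U=\pi_U(N,l)$ is the policy constructed in Section~\ref{sec:analysis}.
\end{theorem}

The policy $U$ staffs
\[
N_U\in\arg\min_{N\in\mathbb Z_+^J}\big\{c\cdot N+E[\hat z(N,\Lambda)]\big\}
\]
and then routes by $\pi_U(N_U,\Lambda)$. Its cost is $\mathcal C(U)=c\cdot N_U+E[z_{\pi_U}(N_U,\Lambda)]$.\footnote{All estimates hold for each realization separately, so measurability of the selections plays no role: the expectations over $\Lambda$ may be read as upper integrals.}

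\begin{theorem}\label{thm:staff}(Universal optimality.)
Let Assumption~\ref{ass} hold, and let $\Lambda$ have any distribution with $\lambda:=E[n(\Lambda)]<\infty$. For every vector $c$ of staffing costs,
\[
\mathcal C(U)-\mathcal C^\opt\ \le\ C\,E[\varepsilon(\Lambda)]\ \le\ C\min\Big\{\sqrt{\beta\log\lambda},\ (\lambda\log\lambda)^{1/4}\Big\},
\quad\text{where }\beta=\max_iE\Big[\frac{n(\Lambda)}{1+\Lambda_i}\Big].
\]
\end{theorem}

The number $\beta$ measures only the imbalance of the call mix. With one class and any number of pools, $\beta\le2$ for every distribution. With several classes, $\beta$ is bounded if each class has a guaranteed share of the calls, however the total volume is distributed.

\begin{remark}(Square-root uncertainty.)
Suppose $\Lambda=t\,l^0+\sqrt t\,Z$, where $l^0$ is strictly positive and $E|Z|<\infty$. This is the network version of the regime of \citet{KAW}. If $|Z|$ is less than a small multiple of $\sqrt t$, then $\varepsilon(\Lambda)=O(\sqrt{\log t})$. Otherwise $\varepsilon(\Lambda)\le C\sqrt{n(\Lambda)}=O(|Z|)$. The optimality gap is therefore $O(\sqrt{\log t})$.
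\end{remark}

\begin{remark}(The error in Theorem~\ref{thm:value} cannot vanish.)\label{rem:sharp}
Take one class, $N=0$ and $p<a$. Then $z^\opt=pl$, whereas $\hat z\ge pl+1/C$ for all $l\ge1$; see the EC. For balanced classes, the bound is thus optimal up to the factor $\sqrt{\log n}$.
\end{remark}

\section{Analysis}\label{sec:analysis}

The call center differs from the Brownian model in two ways. Its noise is Poisson, and the intensity of that noise depends on the control. Section~\ref{sec:noise} deals with the first difference. Section~\ref{sec:freeze} bounds the effect of the second by the fluctuations of the departure rates, and Section~\ref{sec:rates} bounds those fluctuations. Assumption~\ref{ass} enters only in the last step. Until then, $\bar d$ may be any vector with $0\le\bar d\le l$. Classes with $l_i=0$ are absent from both models, and we delete them.

For a process $F$ and a nondecreasing process $O_i$, write
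\[
\|F\|=\limsup_{T\to\infty}\frac1T\int_0^TE|F(t)|\,dt,\qquad\|dO_i\|=\limsup_{T\to\infty}\frac{E[O_i(T)]}T .
\]
In the call center, every policy satisfies
\begin{equation}\label{eq:basic}
\sup_tE[X_i(t)]\le Cl_i,\qquad\|d_i\|\le l_i,
\end{equation}
because $d_i\ge X_i/C$ and $D_i\le A_i$.

\subsection{From Brownian Noise to Poisson Noise}\label{sec:noise}

We work with a time-discretized model that can be driven by any noise. Let $1/\delta$ be an integer with $\delta\max_i\gamma_i\le1$. Let $\xi$ be a centered square-integrable L\'evy process in $\mathbb R^I$. In step $k$ the controller knows $\xi$ up to time $k\delta$ and chooses real vectors $o_k\ge0$ and $\psi_k\in\Psi(N)$. The controller pays $p\cdot o_k+\delta h(Y_k,\psi_k)$, and the state moves according to
\begin{equation}\label{eq:euler}
Y_k=X_k-o_k,\qquad X_{k+1}=Y_k+\delta\big(l-d(Y_k,\psi_k)\big)+\xi((k+1)\delta)-\xi(k\delta).
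\end{equation}
Let $G^\delta(\xi)$ be the optimal long-run average cost per unit time from $X_0=0$. Let $V_\alpha(x)$ be the optimal cost from $X_0=x$ with discount factor $\alpha\in(0,1)$ per step.

Consider two processes on $[0,1]$. We say that $\xi'$ is {\em causally generated} from $\xi$ if, for every $t$, the increments of $\xi$ after time $t$ are independent of the history of $(\xi,\xi')$ up to time $t$. The {\em bias} of such a coupling, and its size, are
\[
\eta(t)=E[\xi'(t)\mid\xi]-\xi(t),\qquad[\eta]=\delta\sum_{0\le k<1/\delta}E|\eta(k\delta)|+E|\eta(1)|.
\]
By convexity, only the bias matters for control.

\begin{lemma}\label{lem:average}(Transferring a control.)
Let $\xi'$ be causally generated from $\xi$.
\begin{enumerate}[(i)]
\item If both are centered square-integrable L\'evy processes, then $G^\delta(\xi)\le G^\delta(\xi')+C[\eta]$.
\item If $\xi'$ and $\xi-\xi(0)$ both have the law of the noise that defines $V_\alpha$, then $E[V_\alpha(x+\xi(0))]\le V_\alpha(x)+C[\eta]$ for all $x$ and $\alpha$.
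\end{enumerate}
\end{lemma}

The next lemma is the main tool.

\begin{lemma}\label{lem:coupling}(A causal coupling with small bias.)
Let $A$ be a Poisson process with rate $\nu$, and let $S(t)=\sum_{k\le A(t)}\zeta_k$, where the $\zeta_k$ are independent fair signs. Let $B$ be a Brownian motion with variance rate $\nu$, independent of $A$. Keeping $A$ fixed, one can causally generate $(A,B)$ from $(A,S)$, and also $(A,S)$ from $(A,B)$, in such a way that
\[
\sup_{t\le1}E|\eta(t)|\le C\sqrt{\log(2+\nu)} .
\]
Here $C$ is an absolute constant.
\end{lemma}

The idea is as follows. The Skorokhod embedding turns Brownian motion into a sequence of fair signs. The two processes then differ mainly in the times at which they use their signs, and a buffer can absorb this difference. The buffer holds about $\sqrt\nu$ signs, so the pathwise error is about $\nu^{1/4}$. If signs leave the buffer in order of arrival, the bias is of that order too. We give each sign a random priority instead. The $k$th most recent sign is then still in the buffer with probability about $k^{-1/2}$, and the squared bias is about $\sum_{k\le\nu}1/k$.

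Define $\xi^P_i(t)=(A_i(t)-l_it)-(\bar D_i(t)-\bar d_it)$, where the $A_i$ and $\bar D_i$ are independent Poisson processes with rates $l_i$ and $\bar d_i$.

\begin{proposition}\label{prop:noise}(Poisson and Brownian values.)
For every $\delta$, $|G^\delta(\xi^P)-G^\delta(\sigma W)|\le C\sqrt{\log n}$. Moreover, $G^\delta(\sigma W)\to\hat z(N,l)$ as $\delta\to0$.
\end{proposition}

\subsection{The Routing Policy}\label{sec:freeze}

The model driven by $\xi^P$ is a convex dynamic program. Lemma~\ref{lem:average}(ii) bounds the curvature of its value function, with no appeal to differential equations. Let $\e_i$ be the $i$th unit vector and let $\kappa_i=\min\{1,l_i^{-1/2}\}$.

\begin{lemma}\label{lem:V}(The relative value function.)
There is a convex function $V^\delta$ on $\mathbb R^I$, with $V^\delta(0)=0$, such that
\begin{equation}\label{eq:acoe}
\delta G^\delta(\xi^P)+V^\delta(x)=\min_{\substack{o\ge0,\ \psi\in\Psi(N)\\ y=x-o}}\Big\{p\cdot o+\delta h(y,\psi)+E\,V^\delta\big(y+\delta(l-d(y,\psi))+\xi^P(\delta)\big)\Big\}.
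\end{equation}
It has the following properties.
\begin{enumerate}[(i)]
\item Its slopes in direction $\e_i$ lie in $[-b_i/\gamma_i,\ a_i\wedge p_i]$.
\item For all $x$, $V^\delta(x+\e_i)-2V^\delta(x)+V^\delta(x-\e_i)\le C(\delta+\kappa_i)$.
\item If $x\ge0$, every minimizer in (\ref{eq:acoe}) has $y\ge0$ and $q(y,\psi)\ge0$.
\end{enumerate}
\end{lemma}

By compactness and a diagonal argument, there is a sequence $\delta\to0$ along which three things happen. The values $G^\delta(\xi^P)$ converge to a number $g$. The functions $V^\delta$ converge locally uniformly to a function $V$. For each $x\in\mathbb Z_+^I$, a minimizer in (\ref{eq:acoe}) converges to a pair $(o(x),\psi(x))$. By Proposition~\ref{prop:noise},
\begin{equation}\label{eq:gz}
|g-\hat z(N,l)|\le C\sqrt{\log n}.
\end{equation}
The policy $\pi^\star$ rounds these minimizers. When an arrival or a departure brings the state to $x$, it transfers $\lfloor o_i(x)\rfloor$ calls of each class $i$. It then uses the allocation $\lfloor\psi(x)\rfloor$ until the next arrival or departure. Lemma~\ref{lem:V}(iii) makes this feasible.

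\begin{proposition}\label{prop:freeze}(The price of control-dependent noise.)
Every policy $\pi$, and the policy $\pi^\star$, satisfy
\[
z_\pi\ge g-C\sum_i\kappa_i\|d_i-\bar d_i\|,\qquad z_{\pi^\star}\le g+C+C\sum_i\kappa_i\|d_i-\bar d_i\|.
\]
In each inequality, $d_i=d_i(X(t),\psi(t))$ is evaluated under the policy on the left.
\end{proposition}

\subsection{The Departure Rates of Good Policies}\label{sec:rates}

In an underloaded part of the network, calls can be moved between fast and slow agents at no cost. Departure rates there may fluctuate widely even under an optimal policy. We remove such parts first. Let
\[
\Delta=K\sqrt{n\log n},\qquad N'_j=(N_j-\Delta)^+,
\]
where $K\ge1$ is a large constant that depends only on the primitives. By linear programming duality, $\bar z(N',l)$ is the maximum of $v\cdot l-r\cdot N'$ over the polyhedron
\[
\mathcal D=\{(v,r):\ 0\le v_i\le a_i\wedge p_i,\quad r_j\ge0,\quad r_j\ge\mu_{ij}v_i\text{ for every edge }(i,j)\}.
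\]
Fix a maximizing vertex $(v,r)$. The {\em core} is the network formed by the classes with $v_i>0$ and the pools with $r_j>0$. Every pool adjacent to a core class is in the core. Let $z^\opt_\core$ and $\hat z_\core$ be the two optimal values for the core alone, the latter with the same $\sigma_i$ as before.

\begin{lemma}\label{lem:core}(Removing the underloaded part.)
In both the call center and the Brownian model, the classes outside the core can be handled at cost at most $C$ using only pools outside the core. Consequently $0\le z^\opt-z^\opt_\core\le C$ and $0\le\hat z-\hat z_\core\le C$.
\end{lemma}

The policy $\pi_U$ applies $\pi^\star$, computed for the core, to the core. It handles the other classes by the rule with dedicated agents given in the proof of Lemma~\ref{lem:core}.

\begin{proposition}\label{prop:rates}(Steady departure rates.)
Under Assumption~\ref{ass}, every policy $\pi$ for the core satisfies
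\[
\|d_i-\bar d_i\|\le C\big(\Delta+(z_\pi-\bar z(N,l))^+\big)\quad\text{for every core class }i.
\]
\end{proposition}

The constant is uniform in the load because $\mathcal D$ has finitely many vertices and does not depend on $(N,l)$. For a good policy, the departure rates thus fluctuate by $O(\sqrt{n\log n})$, and each unit of fluctuation costs $O(l_i^{-1/2})$. The product of the two explains the form of $\varepsilon(l)$.

\section{Conclusions}\label{sec:conclusions}

A manager who staffs a skill-based call center by the Brownian problem (\ref{eq:BCP}) need not decide which parts of the center will be critically loaded, or how the forecast error compares with the queueing noise. The same rule is nearly optimal in every case. This gives a universal approximation principle of the kind sought by \citet{KAW}, in the network setting that they proposed for future study.

Several questions remain. Our error is $O(\sqrt{\log n})$, while those authors aimed for $O(1)$ in the single-class model. We do not know whether the logarithm, or the dependence on the call mix, can be removed. The staffing rule comes directly from the Brownian problem, but the routing policy comes from its convex counterpart (\ref{eq:acoe}). We have not shown that the Brownian feedback law itself achieves the same gap. Our policy also uses preemption and may transfer calls after they have been admitted. The lower bound in Theorem~\ref{thm:value} holds without these options, but the upper bound need not. Finally, Proposition~\ref{prop:rates} relies on the absence of ties, so symmetric networks, and cyclic networks with pool-dependent service rates, call for a different argument at that step.

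\begin{thebibliography}{99}\small
\bibitem[Arapostathis et al.(2015)]{ABP} Arapostathis, A., A. Biswas, G. Pang. 2015. Ergodic control of multi-class $M/M/N+M$ queues in the Halfin--Whitt regime. {\it Ann. Appl. Probab.} {\bf 25}(6) 3511--3570.
\bibitem[Arapostathis and Pang(2019)]{AP} Arapostathis, A., G. Pang. 2019. Infinite horizon asymptotic average optimality for large-scale parallel server networks. {\it Stochastic Process. Appl.} {\bf 129}(1) 283--322.
\bibitem[Ata and Gurvich(2012)]{AG} Ata, B., I. Gurvich. 2012. On optimality gaps in the Halfin--Whitt regime. {\it Ann. Appl. Probab.} {\bf 22}(1) 407--455.
\bibitem[Ata and Ka\c{s}\i karalar(2026)]{AK} Ata, B., E. Ka\c{s}\i karalar. 2026. Dynamic scheduling of a parallel-server queueing system: A computational method for high-dimensional problems. arXiv:2605.09799.
\bibitem[Atar(2005)]{Atar} Atar, R. 2005. Scheduling control for queueing systems with many servers: Asymptotic optimality in heavy traffic. {\it Ann. Appl. Probab.} {\bf 15}(4) 2606--2650.
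\bibitem[Atar et al.(2004)]{AMR} Atar, R., A. Mandelbaum, M.I. Reiman. 2004. Scheduling a multi class queue with many exponential servers: Asymptotic optimality in heavy traffic. {\it Ann. Appl. Probab.} {\bf 14}(3) 1084--1134.
\bibitem[Backhoff-Veraguas et al.(2020)]{BBBE} Backhoff-Veraguas, J., D. Bartl, M. Beiglb\"ock, M. Eder. 2020. Adapted Wasserstein distances and stability in mathematical finance. {\it Finance Stoch.} {\bf 24} 601--632.
\bibitem[Bassamboo et al.(2005)]{BHZ05} Bassamboo, A., J.M. Harrison, A. Zeevi. 2005. Dynamic routing and admission control in high-volume service systems: Asymptotic analysis via multi-scale fluid limits. {\it Queueing Systems} {\bf 51}(3) 249--285.
\bibitem[Bassamboo et al.(2006)]{BHZ06} Bassamboo, A., J.M. Harrison, A. Zeevi. 2006. Design and control of a large call center: Asymptotic analysis of an LP-based method. {\it Oper. Res.} {\bf 54}(3) 419--435.
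\bibitem[Bassamboo et al.(2010)]{BRZ} Bassamboo, A., R.S. Randhawa, A. Zeevi. 2010. Capacity sizing under parameter uncertainty: Safety staffing principles revisited. {\it Management Sci.} {\bf 56}(10) 1668--1686.
\bibitem[Braverman et al.(2016)]{BDF} Braverman, A., J.G. Dai, J. Feng. 2016. Stein's method for steady-state diffusion approximations: An introduction through the Erlang-A and Erlang-C models. {\it Stochastic Systems} {\bf 6}(2) 301--366.
\bibitem[Braverman et al.(2020)]{BGH} Braverman, A., I. Gurvich, J. Huang. 2020. On the Taylor expansion of value functions. {\it Oper. Res.} {\bf 68}(2) 631--654.
\bibitem[Gozlan et al.(2017)]{GRST} Gozlan, N., C. Roberto, P.-M. Samson, P. Tetali. 2017. Kantorovich duality for general transport costs and applications. {\it J. Funct. Anal.} {\bf 273}(11) 3327--3405.
\bibitem[Gurvich et al.(2014)]{GHM} Gurvich, I., J. Huang, A. Mandelbaum. 2014. Excursion-based universal approximations for the Erlang-A queue in steady-state. {\it Math. Oper. Res.} {\bf 39}(2) 325--373.
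\bibitem[Harrison and Zeevi(2005)]{HZ} Harrison, J.M., A. Zeevi. 2005. A method for staffing large call centers based on stochastic fluid models. {\it Manufacturing Service Oper. Management} {\bf 7}(1) 20--36.
\bibitem[Huang and Gurvich(2018)]{HG} Huang, J., I. Gurvich. 2018. Beyond heavy-traffic regimes: Universal bounds and controls for the single-server queue. {\it Oper. Res.} {\bf 66}(4) 1168--1188.
\bibitem[Ko\c{c}a\u{g}a et al.(2014)]{KAW} Ko\c{c}a\u{g}a, Y.L., M. Armony, A.R. Ward. 2014. Staffing call centers with uncertain arrival rates and co-sourcing. arXiv:1404.2938.
\bibitem[Koml\'os et al.(1975)]{KMT} Koml\'os, J., P. Major, G. Tusn\'ady. 1975. An approximation of partial sums of independent RV's, and the sample DF. I. {\it Z. Wahrsch. Verw. Gebiete} {\bf 32} 111--131.
\bibitem[Vitter(1985)]{Vitter} Vitter, J.S. 1985. Random sampling with a reservoir. {\it ACM Trans. Math. Software} {\bf 11}(1) 37--57.
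\end{thebibliography}

\newpage
\appendix
\begin{center}{\LARGE\bf Electronic Companion}\end{center}

\section{Proofs}

We prove the results of Section~\ref{sec:analysis} in order, and then those of Section~\ref{sec:policy}. We write (\ref{eq:qd}) as $d(x,\psi)=\Gamma x+H\psi$, where $\Gamma=\mathrm{diag}(\gamma_i)$.

\bProof{Lemma~\ref{lem:average}}
Extend the pair $(\xi,\xi')$ to $[0,\infty)$. For (i), concatenate independent copies. For (ii), give both processes the same increments after time 1, independent of the past. The extended coupling is still causal.

Take a control $(o',\psi')$ of finite cost for the system driven by $\xi'$, and set
\[
o_k=E[o'_k\mid\xi],\qquad\psi_k=E[\psi'_k\mid\xi].
\]
By causality, these depend only on $\xi$ up to time $k\delta$. They are feasible because the constraints are convex. Use them in the system driven by $\xi$, started at $\xi(0)$ plus the initial state of the primed system. Since (\ref{eq:euler}) is linear,
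\[
E[Y'_k\mid\xi]-Y_k=(\mathcal K\eta)_k:=\sum_{m=0}^k(1-\delta\Gamma)^{k-m}\big(\eta(m\delta)-\eta((m-1)\delta)\big),\qquad\eta(-\delta):=0.
\]
The function $h$ is convex, and Lipschitz in $x$ with constant $C$. By Jensen's inequality, the expected cost of step $k$ exceeds that of the primed system by at most $C\delta E|(\mathcal K\eta)_k|$.

Summation by parts shows that $\mathcal K$ has norm at most 2 on $\ell^1$ in each coordinate. It maps a unit step to a geometric sequence with sum $1/(\delta\gamma_i)$. Writing $\eta(\cdot\wedge1)=\eta1_{[0,1)}+\eta(1)1_{[1,\infty)}$, we obtain
\[
\delta\sum_{k\ge0}E\big|(\mathcal K\eta(\cdot\wedge1))_k\big|\le C[\eta].
\]
In (ii) the extended bias is $\eta(\cdot\wedge1)$, and the claim follows. In (i) it is a sum of copies of this process, one starting at each integer time. The extra cost up to time $T$ is then at most $C\lceil T\rceil[\eta]$.

The same averaging with $\xi'=\xi$ shows that $G^\delta(\xi)$ does not change if controls may use a larger filtration, provided that future increments of $\xi$ are independent of it.
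\eProof

\bProof{Lemma~\ref{lem:coupling}}
Rescale time so that $\nu$ becomes the horizon, $A$ has rate one and $B$ is standard. For a standard Brownian motion, let $0=\tau_0<\tau_1<\cdots$ be the successive times at which it has moved by $\pm1$. The gaps are i.i.d., with mean one and exponential tails. By symmetry, the moves are independent fair signs, independent of the times.

Both couplings use the following buffer. There are {\em supply} times and {\em demand} times, independent of each other. One of the two sequences is Poisson with rate one. The other is distributed as $(\tau_k)_{k\ge1}$, possibly with an extra demand at time 0. Each supply brings a fair sign, independent of everything else, and puts it in the buffer with an independent uniform priority. Each demand removes the sign with the highest priority, or takes a fresh fair sign if the buffer is empty. Given the times and priorities, distinct demands receive distinct signs by a deterministic rule. The signs received are therefore i.i.d.\ and fair, and independent of the times and priorities.

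\begin{claim}\label{claim:buffer}
Let $\Sigma(t)$ be the sum of the signs supplied by time $t$, and $\Sigma'(t)$ the sum of the signs received by time $t$. For $t\le\nu$,
\[
E\Big(E[\Sigma'(t)\mid\text{times and supplied signs}]-\Sigma(t)\Big)^2\le C\log(2+\nu).
\]
\end{claim}

The claim is proved after this proof. To generate $S$ from $(A,B)$, let the supplies be the moves of $B$ at the times $\tau_k$, $k\ge1$. Let the demands be the points of $A$, and set $S=\Sigma'$. Then $(A,S)$ has the required law, and $|B-\Sigma|\le1$.

To generate $B$ from $(A,S)$, let the supplies be the jumps of $S$, so that $\Sigma=S$. Take an independent Brownian motion $B^0$, and let the demands be its times $\tau_0,\tau_1,\dots$. On $[\tau_{k-1},\tau_k]$, let $B$ have the increments of $B^0$ or of $-B^0$, whichever makes the total move equal to the sign received at $\tau_{k-1}$. Given $(A,B^0)$, these reflections are independent and fair. Hence $B$ is a Brownian motion independent of $A$. Also $|B-\Sigma'|\le2$.

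In both cases the output up to time $t$ is a function of the input up to time $t$ and of independent randomness. The couplings are therefore causal. The bound on the bias follows from Claim~\ref{claim:buffer} and Jensen's inequality.
\eProof

\bProof{Claim~\ref{claim:buffer}}
Fix $t$. Let $P[s,t]$ and $Q[s,t]$ count the supplies and the demands in $[s,t]$. For $L\ge1$, define
\[
\Omega(L)=\sup_{(t-L)^+\le s\le t}\big(|P[s,t]-(t-s)|+|Q[s,t]-(t-s)|\big).
\]
We first check that
\begin{equation}\label{eq:Omega}
E[\Omega(L)^2]\le CL .
\end{equation}
Consider either renewal sequence, with gaps $T_k$. Let $k(s)$ be the index of the first point after $s$, and let $R(s)$ be the time until that point. Then $k(s)-s=\sum_{k\le k(s)}(1-T_k)+R(s)$. Put $u=(t-L)^+$. The indices $k(u)$ and $k(t)$ are stopping times, and $E[k(t)-k(u)]\le CL$. By Doob's inequality and Wald's identity, the largest squared fluctuation of the sum between these indices has mean at most $CL$. Moreover $\sup_{u\le s\le t}R(s)^2\le R(u)^2+\sum_{k(u)<k\le k(t)}T_k^2$. This also has mean at most $CL$, because the residual life has a bounded second moment. This proves (\ref{eq:Omega}).

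Number the supplies in $[0,t]$ backward in time, so that they occur at $s_1>s_2>\cdots$. Let $F_k=k-Q[s_k,t]$. Then
\begin{equation}\label{eq:surplus}
F_k\le\Omega(L)\quad\text{whenever }k\le L .
\end{equation}
This is immediate if $t-s_k\le L$. Otherwise $F_k\le L-Q[t-L,t]\le\Omega(L)$.

Let $w_k$ be the conditional probability, given the times, that sign $k$ is in the buffer at time $t$. The fresh signs are centered, and the priorities are independent of the signs. So the difference in the claim is minus the sum of the supplied signs weighted by the $w_k$. Its second moment is $E\sum_kw_k^2$.

Suppose that sign $k$ is in the buffer at time $t$. Call a sign {\em urgent} if its priority is at least that of sign $k$. Let $s_{k'}$ be the last time before $t$ at which an urgent sign entered a buffer that held no urgent sign. Then $k'\ge k$, and the buffer holds an urgent sign throughout $[s_{k'},t]$. Every demand in this interval takes an urgent sign that arrived in this interval. Hence exactly $F_{k'}$ of the signs $1,\dots,k'$ remain at time $t$. They include sign $k$ and all those with lower priority. The rank of sign $k$ among the signs $1,\dots,k'$, counted from the lowest priority, is therefore at most $F_{k'}$.

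Choose $m\ge0$ with $2^mk\le k'<2^{m+1}k$. By (\ref{eq:surplus}), the rank of sign $k$ among the signs $1,\dots,2^mk$ is at most $\Omega(2^{m+1}k)$. For each fixed $m$, this rank is uniformly distributed given the times. A union bound over $m$ and (\ref{eq:Omega}) give
\[
w_k\le\sum_{m\ge0}\frac{\Omega(2^{m+1}k)}{2^mk},\qquad(E[w_k^2])^{1/2}\le\frac C{\sqrt k}.
\]
Take $k_0=\lceil(2+\nu)^2\rceil$. Since $w_k\le1$, and $w_k=0$ for $k>P[0,t]$,
\[
E\sum_kw_k^2\le C\sum_{k\le k_0}\frac1k+\frac{E[P[0,t]^2]}{k_0}\le C\log(2+\nu).
\]
\eProof

\bProof{Proposition~\ref{prop:noise}}
{\bf The comparison.}
We replace the $2I$ compensated Poisson processes in $\xi^P$ one at a time. Consider one with rate $\nu\le n$. For $m\ge0$, let $\tilde A^m$ be a compensated Poisson process with rate $2^m\nu$. Let $\xi^m$ be the noise in which our process has been replaced by $2^{-m}\tilde A^m$ plus an independent Brownian motion with variance rate $(1-2^{-m})\nu$. Thus $\xi^0$ is the noise before the replacement.

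Attach fair signs to the points of $\tilde A^m$, and let $S^m$ be their running sum. The points with a plus sign form a Poisson process of half the rate, so we may write
\[
2^{-(m-1)}\tilde A^{m-1}=2^{-m}\tilde A^m+2^{-m}S^m .
\]
Replacing $S^m$ by an independent Brownian motion with variance rate $2^m\nu$ turns $\xi^{m-1}$ into $\xi^m$. Apply the two couplings of Lemma~\ref{lem:coupling}, and leave all other sources of noise unchanged. Passing to linear functions of the coupled processes preserves causality. By Jensen's inequality, conditioning on less does not increase the expected size of the bias. Lemma~\ref{lem:average}(i) gives
\[
|G^\delta(\xi^{m-1})-G^\delta(\xi^m)|\le C\,2^{-m}\sqrt{\log(2+2^m\nu)} .
\]
These bounds sum to at most $C\sqrt{\log n}$. Finally, the remaining term $2^{-m}\tilde A^m$ can be exchanged for an independent Brownian motion with the same variance rate $2^{-m}\nu$. The independent coupling is causal, so this changes $G^\delta$ by at most $C(2^{-m}\nu)^{1/2}$. Let $m\to\infty$.

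\noindent{\bf The limit $\delta\to0$.}
In this paragraph and the next, implied constants may depend on $(N,l)$ but not on $\delta$. The zero control shows that $\hat z$ and $G^\delta(\sigma W)$ are bounded. Since $\Psi(N)$ is bounded, $h$ grows linearly in $|x|$. So a bound on the cost bounds the time average of the absolute state, as well as $\|dO_i\|$. Given a nearly optimal control for (\ref{eq:euler}), use it in (\ref{eq:BCP}), transferring $o_k$ at time $k\delta$ and holding $\psi_k$ for one step. For $t\in[k\delta,(k+1)\delta)$, put $Y(t)=Y_k$ and
\[
\tilde X(t)=Y_k+(t-k\delta)(l-d(Y_k,\psi_k))+\sigma(W(t)-W(k\delta)).
\]
Then $\|\tilde X-Y\|=O(\sqrt\delta)$. The difference $Z=X-\tilde X$ solves $\dot Z=-\Gamma Z-\Gamma(\tilde X-Y)$. Hence $\|X-Y\|=O(\sqrt\delta)$, and $\hat z\le G^\delta(\sigma W)+O(\sqrt\delta)$.

Conversely, take a nearly optimal control for (\ref{eq:BCP}). For $k\ge1$, let $\bar X_k$ and $\psi_k$ be the averages of $X$ and $\psi$ over $((k-1)\delta,k\delta]$, and let $o_k$ be the increment of $O$ there. Put $o_0=O(0)$ and $\psi_0=0$. Use these controls in (\ref{eq:euler}). Then $Z_k=Y_k-X(k\delta)-\delta H\psi_k$ satisfies $Z_0=0$ and
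\[
Z_k=(1-\delta\Gamma)Z_{k-1}-\delta\Gamma\big(X((k-1)\delta)+\delta H\psi_{k-1}-\bar X_k\big).
\]
The expected oscillation of $X$ over one step is $O(\sqrt\delta)$ on average over $k$. The same is therefore true of $E|Z_k|$ and $E|Y_k-\bar X_k|$. By convexity, $h(\bar X_k,\psi_k)$ is at most the average of $h(X,\psi)$ over the step. Hence $G^\delta(\sigma W)\le\hat z+O(\sqrt\delta)$.
\eProof

\bProof{Lemma~\ref{lem:V}}
We first establish the three properties for the discounted value $V_\alpha$ with noise $\xi^P$. This function is finite, and it is convex because the dynamics are linear and the costs are convex. It satisfies the discounted dynamic programming equation. That equation has the right side of (\ref{eq:acoe}), with $\alpha V_\alpha$ in place of $V^\delta$.

\noindent{\bf Proof of (i).}
Change $x_i$ by $\theta$ and keep the same control. Then $q_i$ changes by $\theta(1-\delta\gamma_i)^k$ in step $k$. The total cost rises by at most $a_i\theta$ if $\theta>0$, and by at most $b_i|\theta|/\gamma_i$ if $\theta<0$. An increase $\theta>0$ can also be transferred at once, at cost $p_i\theta$.

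\noindent{\bf Proof of (ii).}
Obtain $A_i$ from a Poisson process $A$ of rate $2l_i$, by attaching fair signs $\zeta_1,\zeta_2,\dots$ to its points and keeping the plus signs. Then $A_i=(A+\sum_{k\le A}\zeta_k)/2$. Let $\zeta_0$ be one more fair sign, and let $\xi=\frac12\zeta_0\e_i+\xi^P$. We generate a copy $\xi'$ of $\xi^P$ by holding one sign in reserve, initially $\zeta_0$. At the $k$th point of $A$, with probability $1/(k+1)$, pass the reserved sign to $\xi'$ and put $\zeta_k$ in reserve. Otherwise pass $\zeta_k$ to $\xi'$. All other noise is common to $\xi$ and $\xi'$.

The signs passed to $\xi'$ are i.i.d.\ and fair given $A$, and the coupling is causal. The difference $\xi-\xi'$ is $\frac12\e_i$ times the reserved sign. Given $A$ and the signs, the index of the reserved sign at time $t$ is uniform on $\{0,\dots,A(t)\}$. Hence
\[
E|\eta(t)|\le\tfrac12\Big(E\frac1{A(t)+1}\Big)^{1/2}\le\tfrac12\min\{1,(2l_it)^{-1/2}\},
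\]
and so $[\eta]\le C(\delta+\kappa_i)$. By Lemma~\ref{lem:average}(ii), for all $x$,
\[
V_\alpha(x+\tfrac12\e_i)-2V_\alpha(x)+V_\alpha(x-\tfrac12\e_i)\le C(\delta+\kappa_i).
\]
The second difference with step 1 is the sum of those with step $\frac12$ at $x-\frac12\e_i$, $x$ and $x+\frac12\e_i$, with weights $1,2,1$. This gives (ii).

\noindent{\bf Proof of (iii).}
Suppose that $o_i>x_i^+$, so that $y_i<0$ and $q_i<0$. Reduce $o_i$ by $\theta=o_i-x_i^+$. This saves $(p_i+\delta b_i)\theta$ now and, by (i), costs at most $p_i\theta$ later. So for every $x$, the minimization can be restricted to the compact set where $o_i\le x_i^+$ for all $i$. In particular, $y\ge0$ when $x\ge0$.

Now suppose that $y_i\ge0$ and $q_i<0$. Then some $\psi_{ij}$ is positive. Reducing it by a small $\theta$ saves $\delta b_i\theta$, and changes the next state by $\delta(\mu_{ij}-\gamma_i)\theta\e_i$. By (i), this change costs at most $\delta\theta\max\{a_i(\mu_{ij}-\gamma_i),\ b_i(\gamma_i-\mu_{ij})/\gamma_i\}$, which is less than $\delta b_i\theta$. So $q\ge0$ at every minimizer. Both arguments use only (i), and so they apply also to (\ref{eq:acoe}).

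\noindent{\bf Vanishing discount.}
The zero control shows that $(1-\alpha)V_\alpha(0)$ is bounded. Along a sequence $\alpha\uparrow1$, it converges to some $\delta g'$, and $V_\alpha-V_\alpha(0)$ converges locally uniformly to some $V^\delta$. The limit is convex, inherits (i) and (ii), and satisfies (\ref{eq:acoe}) with $g'$ in place of $G^\delta(\xi^P)$.

Iterating this equation shows that the expected cost of the first $k$ steps is at least $k\delta g'-E[V^\delta(X_k)]$, with equality under a minimizing selection. For a control of finite average cost, $E|X_k|$ is bounded along a subsequence. Hence $G^\delta(\xi^P)\ge g'$. Under a minimizing selection, $o_i\le x_i^+$ gives $|Y_{k,i}|\le|X_{k,i}|$. Then $E|X_k|$ is bounded, by the contraction factor $1-\delta\gamma_i$ in (\ref{eq:euler}). Hence $G^\delta(\xi^P)=g'$.
\eProof

\bProof{Proposition~\ref{prop:freeze}}
Define
\[
\mathcal LV(y,\psi)=\sum_i\Big(l_i\big[V(y+\e_i)-V(y)\big]+d_i(y,\psi)\big[V(y-\e_i)-V(y)\big]\Big),
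\]
and let $\rho(y,\psi)=C\sum_i\kappa_i|d_i(y,\psi)-\bar d_i|$, with the constant of Lemma~\ref{lem:V}(ii). Put $u=\delta(\bar d-d(y,\psi))$. The argument of $V^\delta$ on the right side of (\ref{eq:acoe}) is $y+u+A(\delta)-\bar D(\delta)$. Since $V^\delta$ is Lipschitz, the expectation there equals
\[
V^\delta(y+u)+\delta\sum_i\Big(l_i\big[V^\delta(y+\e_i)-V^\delta(y)\big]+\bar d_i\big[V^\delta(y-\e_i)-V^\delta(y)\big]\Big)+O(\delta^2).
\]
The error is uniform for bounded $y$, with $(N,l)$ fixed. Move from $y$ to $y+u$ one coordinate at a time. By convexity, the slope of each move lies between the backward and the forward unit difference at its starting point. Lemma~\ref{lem:V}(ii) then gives
\[
\Big|V^\delta(y+u)-V^\delta(y)-\sum_iu_i\big[V^\delta(y)-V^\delta(y-\e_i)\big]\Big|\le\delta\rho(y,\psi)+O(\delta^2).
\]
Combining the last two displays,
\begin{equation}\label{eq:expand}
\big|E\,V^\delta(y+u+A(\delta)-\bar D(\delta))-V^\delta(y)-\delta\mathcal LV^\delta(y,\psi)\big|\le\delta\rho(y,\psi)+O(\delta^2).
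\end{equation}

\noindent{\bf The lower bound.}
Take $o=0$ in (\ref{eq:acoe}), use (\ref{eq:expand}), divide by $\delta$ and pass to the limit. This gives
\[
h(y,\psi)+\mathcal LV(y,\psi)\ge g-\rho(y,\psi)\quad\text{for all }y\text{ and all }\psi\in\Psi(N).
\]
In the call center, $\mathcal L$ is the generator of the arrivals and departures. By Lemma~\ref{lem:V}(i), a transfer $o$ lowers $V$ by at most $p\cdot o$. So under any policy,
\begin{equation}\label{eq:dynkin}
E[V(X(T))]\ge E\int_0^T\mathcal LV(X(t),\psi(t))\,dt-p\cdot E[O(T)].
\end{equation}
The left side is bounded in $T$ by (\ref{eq:basic}). Hence $z_\pi\ge g-\|\rho\|$.

\noindent{\bf The upper bound.}
Let $(o,\psi)$ attain the minimum in (\ref{eq:acoe}) at $x$, and let $y=x-o$. We have $V^\delta(x)\le p\cdot o+V^\delta(y)$. Also, $\delta G^\delta(\xi^P)+V^\delta(y)$ is at most the value of the choice $(0,\psi)$ at $y$. The sum of these two inequalities holds with equality, so each of them does. Use (\ref{eq:expand}) and pass to the limit. For $o=o(x)$, $\psi=\psi(x)$ and $y=x-o$, we obtain
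\[
V(x)=p\cdot o+V(y),\qquad h(y,\psi)+\mathcal LV(y,\psi)\le g+\rho(y,\psi).
\]
The policy $\pi^\star$ moves to $x'=x-\lfloor o\rfloor=y+f$, where $f\in[0,1)^I$. The chain $V(x)\le p\cdot\lfloor o\rfloor+V(x')\le p\cdot o+V(y)=V(x)$ consists of equalities. This has two consequences. First, (\ref{eq:dynkin}) holds with equality under $\pi^\star$. Second, for every vector $w$,
\[
V(x'+w)-V(x')\le V(y+w)+p\cdot f-V(x')=V(y+w)-V(y).
\]
The rates $d_i(x',\lfloor\psi\rfloor)$ are nonnegative and differ from $d_i(y,\psi)$ by at most $C$. The values of $h$ and $\rho$ at the two points also differ by at most $C$, and $V$ is Lipschitz. Therefore
\[
h(x',\lfloor\psi\rfloor)+\mathcal LV(x',\lfloor\psi\rfloor)\le g+\rho(x',\lfloor\psi\rfloor)+C .
\]
Together with equality in (\ref{eq:dynkin}), this gives $z_{\pi^\star}\le g+C+\|\rho\|$.
\eProof

\bProof{Lemma~\ref{lem:core}}
In either model, the restriction of a control to the core is a control for the core, and it costs no more. It remains to handle the other classes at cost $C$.

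Let $\psi^\circ$ be the allocation in an optimal solution of (\ref{eq:LP}) with staffing $N'$. Let $i$ be outside the core, so that $v_i=0$. By complementary slackness, $\sum_j\mu_{ij}\psi^\circ_{ij}=l_i$, and $\psi^\circ_{ij}>0$ implies $r_j=0$. It also implies $N'_j>0$, so that $N_j=N'_j+\Delta$. We may therefore reserve $\psi^\circ_{ij}+\Delta/I$ agents for every such pair $(i,j)$, without using a core pool.

In the call center, send each class $i$ arrival to pool $j$ with probability $\mu_{ij}\psi^\circ_{ij}/l_i$. Transfer it if all $\lfloor\psi^\circ_{ij}+\Delta/I\rfloor$ reserved agents are busy. Each pair is an Erlang loss system with offered load $\psi^\circ_{ij}\le Cn$. Compare it with an infinite-server queue, and apply Bernstein's inequality to the Poisson distribution. The loss probability is at most
\[
\exp\Big(-\frac{(\Delta/I-1)^2}{2(Cn+\Delta/I)}\Big)\le\frac1n
\]
when $K$ is large. The total cost is at most $C$.

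In the Brownian model, let $x_i^\circ=\sum_j\psi^\circ_{ij}$ and $\theta_i=l_i/x^\circ_i$. Then $\theta_i$ lies between the smallest and largest service rates. Let $d\tilde X_i=(l_i-\theta_i\tilde X_i)\,dt+\sigma_i\,dW_i$ with $\tilde X_i(0)=0$. Let $\check X_i$ be the projection of $\tilde X_i$ onto $[0,x^\circ_i+\Delta/I]$. Use $O_i=0$ and $\psi_{ij}=\psi^\circ_{ij}\check X_i/x^\circ_i$, which fits within the reserved capacity. The stationary law of $\tilde X_i$ is normal with mean $x_i^\circ$ and variance at most $x^\circ_i\le Cn$. For large $K$, this gives
\[
\|\tilde X_i-\check X_i\|\le\sqrt{x_i^\circ}\,\big(e^{-x_i^\circ/2}+e^{-\Delta^2/(2I^2x_i^\circ)}\big)\le C .
\]
The difference $Z=X_i-\tilde X_i$ solves $\dot Z=-\gamma_iZ+(\theta_i-\gamma_i)(\tilde X_i-\check X_i)$. So $q_i=X_i-\check X_i$ satisfies $\|q_i\|\le C$.
\eProof

\bProof{Proposition~\ref{prop:rates}}
All classes, pools and sums in this proof belong to the core. Put $\Theta=\Delta+(z_\pi-\bar z(N,l))^+$.

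\noindent{\bf The tight graph.}
Call an edge {\em tight} if $r_j=\mu_{ij}v_i$. Every component of the graph of tight edges contains a class with $v_i=a_i\wedge p_i$. Otherwise, all prices in that component could be multiplied by any factor close to one, and $(v,r)$ would not be a vertex. Along a tight path from $i$ to $i'$, the ratio $v_{i'}/v_i$ equals the gain. By Assumption~\ref{ass}(a), each component therefore has exactly one such class, which we call its {\em root}. Also, every tight cycle has gain one. By Assumption~\ref{ass}(b), either every component is a tree or the service rates depend only on the class.

\noindent{\bf Costly variables.}
Let $\iota_j=N_j-\sum_i\psi_{ij}$ be the number of idle agents. Multiply the identity $E[X_i(T)]=l_iT-E\int_0^Td_i\,dt-E[O_i(T)]$ by $v_i$ and sum over $i$. This gives
\begin{multline}\label{eq:reduced}
E\Big[\int_0^Th\,dt+p\cdot O(T)\Big]+v\cdot E[X(T)]-(v\cdot l-r\cdot N)T\\
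=E\int_0^T\Big[\sum_i\gamma_i(a_i-v_i)q_i+\sum_{i,j}(r_j-\mu_{ij}v_i)\psi_{ij}+\sum_jr_j\iota_j\Big]dt+(p-v)\cdot E[O(T)].
\end{multline}
All terms on the right are nonnegative. Call a variable {\em costly} if its coefficient is positive. The costly variables are every $\iota_j$, every $\psi_{ij}$ on an edge that is not tight, both $q_i$ and $O_i$ when $i$ is not a root, and exactly one of $q_i$ and $O_i$ when $i$ is a root. Their coefficients are at least $1/C$, because $\mathcal D$ has finitely many vertices. Moreover,
\[
v\cdot l-r\cdot N\ge\bar z(N',l)-C\Delta\ge\bar z(N,l)-C\Delta .
\]
By (\ref{eq:basic}) and (\ref{eq:reduced}), each costly variable has $\|\cdot\|\le C\Theta$, where for $O_i$ we mean $\|dO_i\|$. The restriction of $(\bar\psi,\bar q,\bar o)$ to the core costs at most $\bar z(N,l)$ and satisfies the static form of (\ref{eq:reduced}). So its costly variables are at most $C\Delta$.

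Call $q_i$, $\psi_{ij}$, $\iota_j$, or a linear combination of them, {\em steady} if its difference from its value in this restricted fluid solution has $\|\cdot\|\le C\Theta$. Those among them that are costly are steady. We must show that each $d_i$ is steady, and we use two steps.

\noindent{\bf Pool step.}
{\em If all but one of the variables $\psi_{ij}$ of pool $j$ are steady, then so is the last.} This holds because $\iota_j$ is steady.

\noindent{\bf Class step.}
{\em If $O_i$ is costly, and all but one of the variables $q_i,\psi_{ij}$ of class $i$ are steady, then so is the last.} Let $\theta$ be the coefficient of the last variable in $d_i$, which is $\gamma_i$ or some $\mu_{ij}$. Let $\tilde X_i=X_i-\bar q_i-\sum_j\bar\psi_{ij}$. Then $d_i-\bar d_i=\theta\tilde X_i+R$, where $\|R\|\le C\Theta$. Since $l_i=\bar d_i+\bar o_i$,
\[
\tilde X_i(t)=e^{-\theta t}\tilde X_i(0)+\int_0^te^{-\theta(t-s)}\big[(\bar o_i-R(s))\,ds-dO_i(s)+dM_i(s)\big].
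\]
Here $M_i$ is a martingale whose predictable quadratic variation has rate $l_i+d_i$. By (\ref{eq:basic}) and the Cauchy--Schwarz inequality,
\[
\|\tilde X_i\|\le\frac{\bar o_i+\|R\|+\|dO_i\|}\theta+\sqrt{\frac{l_i}\theta}\le C\Theta .
\]
So $X_i$ is steady, and hence so is the last variable.

\noindent{\bf Completing the proof.}
Suppose that each component is a tree, and work from its leaves toward its root. At each node other than the root, the edges to children are steady by induction. The edges that are not tight are steady, and so is $q_i$ if the node is a class. One of the two steps then shows that the edge to the parent is steady. Thus all $\psi_{ij}$ are steady. At the root, either $q_i$ is costly, or $O_i$ is costly and the class step applies to $q_i$. So all $q_i$ are steady, and therefore so are all $d_i$.

Suppose instead that $\mu_{ij}=\mu_i$. Let $s_i=\sum_j\psi_{ij}$, so that $X_i=q_i+s_i$ and $d_i=\gamma_iq_i+\mu_is_i$. The class step applies to the pair $(q_i,s_i)$. It shows that $s_i$ is steady for every class other than a root. The sum of the $s_i$ over a component equals the sum of the $N_j-\iota_j$ over that component, plus a signed sum of allocations on edges that are not tight. So $s_i$ is steady at the root too, and $q_i$ at the root is treated as before.
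\eProof

\bProof{Theorem~\ref{thm:value}}
Apply Sections~\ref{sec:noise} and \ref{sec:freeze} to the core. There are finitely many possible cores, so the constants still depend only on the primitives. By (\ref{eq:gz}), $|g-\hat z_\core|\le C\sqrt{\log n}$.

Under the control $\psi=\bar\psi$, $O(t)=\bar ot$, the process (\ref{eq:BCP}) is an Ornstein--Uhlenbeck process centered at the fluid solution. Hence $\hat z_\core\le\bar z(N,l)+C\sqrt n$. By (\ref{eq:basic}), every policy has $\kappa_i\|d_i-\bar d_i\|\le2\sqrt{l_i}$. Proposition~\ref{prop:freeze} then gives $z_{\pi^\star}\le\bar z(N,l)+C\sqrt n$.

Now let $\pi$ be any policy for the core with $z_\pi\le z_{\pi^\star}$, including $\pi^\star$ itself. By Proposition~\ref{prop:rates}, $\|d_i-\bar d_i\|\le C\sqrt{n\log n}$. Therefore
\[
\sum_i\kappa_i\|d_i-\bar d_i\|\le C\sum_i\min\Big\{\sqrt{l_i},\sqrt{\frac{n\log n}{l_i}}\Big\}\le C\varepsilon(l).
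\]
A second use of Proposition~\ref{prop:freeze} yields
\[
\hat z_\core-C\varepsilon(l)\le z^\opt_\core\le z_{\pi^\star}\le\hat z_\core+C\varepsilon(l).
\]
Since $\varepsilon(l)\ge\sqrt{\log2}$, Lemma~\ref{lem:core} completes the proof.
\eProof

\bProof{Theorem~\ref{thm:staff}}
The minimizer $N_U$ exists because $c>0$ and $0\le\hat z(N,l)\le Cn$. For every $N$, Theorem~\ref{thm:value} and the definition of $N_U$ give
\begin{align*}
\mathcal C(U)&\le c\cdot N_U+E[\hat z(N_U,\Lambda)]+CE[\varepsilon(\Lambda)]\\
&\le c\cdot N+E[\hat z(N,\Lambda)]+CE[\varepsilon(\Lambda)]\ \le\ c\cdot N+E[z^\opt(N,\Lambda)]+2CE[\varepsilon(\Lambda)].
\end{align*}
Minimizing over $N$ proves the first inequality. For the second, note that
\[
\varepsilon(l)\le C(n\log n)^{1/4}\qquad\text{and}\qquad\varepsilon(l)\le C\sqrt{\log n}\,\sum_i\sqrt{\frac n{1+l_i}} .
\]
The function $(n\log n)^{1/4}$ is concave on $[2,\infty)$, so Jensen's inequality applies to the first bound. For the second bound, use the Cauchy--Schwarz inequality and $E[\log n(\Lambda)]\le\log\lambda$.
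\eProof

\bProof{the statement in Remark~\ref{rem:sharp}}
With no agents, each call costs at least $p$, and transferring every call achieves $z^\opt=pl$. In the Brownian model, $q=X$, $\sigma^2=l$ and $E[X(T)]\le l/\gamma$. Eliminating $O$ by means of (\ref{eq:BCP}) shows that every control costs at least
\[
pl+\big\|(a-p)\gamma X^++(b+p\gamma)X^-\big\|\ \ge\ pl+\|X\|/C .
\]
Let $s=1/l\le1$. The variable $Z=\sigma(W(t+s)-W(t))$ is standard normal, and
\[
X(t+s)\le X(t)+1+Z+\gamma\int_t^{t+s}|X(u)|\,du .
\]
Hence $(1+Z)^-\le|X(t+s)|+|X(t)|+\gamma\int_t^{t+s}|X(u)|\,du$. Taking expectations and averaging over $t$ gives $(2+\gamma)\|X\|\ge E[(1+Z)^-]>0$.
\eProof

\end{document}
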